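\documentclass[oneside,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\rk}{\mathcal{E}}
\newcommand{\fh}{\mathcal{H}}
\newcommand{\fm}{\mathcal{M}}
\newcommand{\ff}{\mathcal{F}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\cl}{\operatorname{cl}}

\begin{document}

\title{Sharp estimates for the inverse Tur\'an problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How many edges can a graph $G$ have if $\ex(G,H)<k$? For non-bipartite $H$, the answer is known to first order. We give bounds on the error term which are sharp for many $H$, including all complete multipartite graphs, and we show that large cliques are exactly the best hosts whenever $H$ has a critical vertex. In general, however, cliques do not even give the right order for the error term: random graphs can do better. The same construction refutes a conjecture of Foucaud, Krivelevich and Perarnau. We also solve the problem exactly for $H=C_4$ and all large $k$, and we disprove the conjecture of Briggs and Cox that parallel edges never help.
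\end{abstract}

\maketitle

\section{Introduction and Motivation}

Given a graph $G$ and a family of graphs $\fh$, let $\ex(G,\fh)$ be the largest number of edges in an $\fh$-free subgraph of $G$, and put $\ex(n,\fh)=\ex(K_n,\fh)$. Briggs and Cox~\cite{BC} study the inverse function
\[
\rk_\fh(k):=\sup\bigl\{e(G):\ex(G,\fh)<k\bigr\},
\]
along with its analogue $\rk^*_\fh(k)$ for multigraph hosts. An equivalent function was considered by Foucaud, Krivelevich and Perarnau~\cite{FKP}. Both papers prove a counterpart of the Erd\H{o}s--Stone Theorem. To state it, set
\[
r=\min_{H\in\fh}\chi(H)-1\qquad\text{and}\qquad\theta=1-\frac1r.
\]

\begin{theorem}[{\cite[Theorem 1.1]{BC}, \cite[Proposition 1]{FKP}}]\label{thm:old}
If $r\geq 2$, then $\rk_\fh(k)=k/\theta-o(k)$.
\end{theorem}

Our main goal is to understand the remainder $R_\fh(k):=k/\theta-\rk_\fh(k)$.

In the ordinary Tur\'an problem, the corresponding term is governed by the \emph{decomposition family} $\fm$ of $\fh$. It consists of all graphs obtained from a member of $\fh$ by deleting $r-1$ independent sets and then discarding isolated vertices. Simonovits~\cite{Sim} (see also~\cite{FS}) proved that for finite $\fh$ with $r\geq2$,
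\begin{equation}\label{eq:sim}
\ex(n,\fh)=\theta\binom n2+\Theta\bigl(n+\ex(n,\fm)\bigr).
\end{equation}
A homomorphism is \emph{locally injective} if it is injective on every neighborhood. Let $\ex^\circ(n,\fm)$ be the maximum number of edges in an $n$-vertex graph to which no member of $\fm$ has a locally injective homomorphism.

\begin{theorem}\label{thm:order}
If $\fh$ is finite and $r\geq 2$, then
\[
\Omega\bigl(\sqrt k+\ex^\circ(\sqrt k,\fm)\bigr)\leq R_\fh(k)\leq O\bigl(\sqrt k+\ex(\sqrt k,\fm)\bigr).
\]
\end{theorem}

The two sides often agree (Corollary~\ref{cor:order}). For instance, $R_\fh(k)=\Theta(\sqrt k)$ precisely when $\fm$ contains a forest, while $R_{K_{2,2,2}}(k)=\Theta(k^{3/4})$ and $R_{K_{3,3,3}}(k)=\Theta(k^{5/6})$.

The upper bound comes from complete hosts, and Briggs and Cox showed that these are exactly optimal when a clique is forbidden. We extend this to every graph with a \emph{critical vertex}, that is, a vertex whose deletion lowers the chromatic number. Examples include wheels, friendship graphs and $K_{1,s,t}$, whose extremal graphs need not be $r$-partite. Let $\varphi$ be the piecewise linear function which interpolates the values $\varphi\bigl(\binom n2\bigr)=\ex(n,\fh)$.

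\begin{theorem}\label{thm:critical}
Let $\fh$ be finite with $r\geq2$, and suppose that some $H\in\fh$ has a vertex $v$ with $\chi(H-v)=r$. If $m$ is sufficiently large, then every graph $G$ with $m$ edges has $\ex(G,\fh)\geq\varphi(m)$, with equality only if $G$ is complete. Consequently:
\begin{enumerate}
\item If $k=\ex(n,\fh)+1$ and $n$ is large, then $\rk_\fh(k)=\binom n2$ and $K_n$ is the only extremal host.
\item $\rk_\fh(k)=\varphi^{-1}(k)+O(k^{1/4})$.
\item The limit $\gamma=\lim_{n\to\infty}\frac1n\bigl(\ex(n,\fh)-\theta\binom n2\bigr)$ exists, and $R_\fh(k)=(\gamma+o(1))\sqrt{2k/\theta^3}$.
\end{enumerate}
\end{theorem}

This is an analogue of Edwards' bound for cuts~\cite{Edwards}. Alon's refinement of that bound~\cite{Alon} shows that the error $O(k^{1/4})$ is best possible for $K_3$.

With these results in hand, one would expect the upper bound in Theorem~\ref{thm:order} to be tight for every finite family. It is not, even for a single graph.

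\begin{theorem}\label{thm:random}
There are a non-bipartite graph $H$ and an $\epsilon>0$ such that $\ex(n,H)=\theta\binom n2+\Theta(n^{5/3})$, and yet $R_H(k)=O(k^{5/6-\epsilon})$.
\end{theorem}

For this $H$, complete hosts leave a remainder of order $k^{5/6}$, and we beat them with random graphs. The proof also refutes a conjecture of Foucaud, Krivelevich and Perarnau on $\ff$-free subgraphs of regular graphs (Corollary~\ref{cor:fkp}).

Theorem~\ref{thm:old} says nothing about bipartite graphs, and Briggs and Cox~\cite[Question 1.3]{BC} ask for $\rk_{C_4}(k)$ and its optimal hosts. The problem goes back to Bollob\'as and Erd\H{o}s in 1966, and the order of magnitude is $k^{3/2}$ (see Conlon, Fox and Sudakov~\cite{CFS}). Gy\H{o}ri, Salia, Tompkins and Zamora~\cite{GSTZ} placed the leading constant between $(2/3)^{3/2}$ and $1$, and conjectured that the former is correct. We prove this in an exact form.

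\begin{theorem}\label{thm:c4}
For all sufficiently large $k$,
\[
\rk_{C_4}(k)=\max_{a\in\mathbb{N}}\ a\biggl(k-1-\binom a2\biggr)=(1+o(1))\biggl(\frac{2k}3\biggr)^{3/2}.
\]
If $a$ attains the maximum and $b=k-1-\binom a2$, then $K_{a,b}$ is extremal, and for odd $a$ so is $K_a\vee\overline{K}_{b-(a-1)/2}$. There are no other extremal hosts.
\end{theorem}

Lastly, \cite[Conjecture 1.4]{BC} asserts that $\rk_\fh(k)=\rk^*_\fh(k)$ for every family of simple uniform hypergraphs. This already fails for the pentagon.

\begin{theorem}\label{thm:multi}
If $n$ is odd and large and $k=\lfloor n^2/4\rfloor+3$, then $\rk_{C_5}(k)<\binom n2+3\leq\rk^*_{C_5}(k)$.
\end{theorem}

Section~\ref{sec:basic} contains the short proofs of Theorems~\ref{thm:order} and~\ref{thm:multi}. Theorems~\ref{thm:critical}, \ref{thm:random} and~\ref{thm:c4} are proved in Sections~\ref{sec:critical}, \ref{sec:random} and~\ref{sec:c4}, which can be read independently of one another. We close with some questions in Section~\ref{sec:conclusion}.

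\subsection{Notation}

Graphs are simple unless stated otherwise, and neither hosts nor forbidden graphs have isolated vertices. We write $e[S]$ for the number of edges inside $S$, $e[S,T]$ for the number between disjoint sets $S$ and $T$, and $\vee$ for the join. The Tur\'an graph with $r$ classes has $t_r(n)$ edges, and $K_r(h)$ is the complete $r$-partite graph with classes of size $h$. The letter $h$ always denotes the largest order of a member of $\fh$.

A \emph{coloring} is any map from the vertices to $[r]$, and it \emph{cuts} the pairs which receive two different colors. Implied constants may depend on $\fh$. We ignore rounding where it does not matter, and ``whp'' means with probability tending to $1$.

\section{Basic Results}\label{sec:basic}

Fix $r\geq2$. Define the \emph{surplus} $s(G)$ so that the best coloring of $G$ cuts $\theta e(G)+s(G)$ edges. Since $r$-partite graphs are $\fh$-free, $\ex(G,\fh)\geq\theta e(G)+s(G)$. The following facts are standard.

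\begin{lemma}\label{lem:surplus}
We have $s(G)\geq s(G[S])$ for every $S\subseteq V(G)$. Also, $s(G)=\Omega\bigl(e(G)/\chi(G)\bigr)$, and so $s(G)=\Omega\bigl(\sqrt{e(G)}\bigr)$.
\end{lemma}

\begin{proof}
For the first claim, extend a best coloring of $S$ uniformly at random. For the second, partition $V(G)$ into $\chi=\chi(G)$ independent sets and share these among the $r$ colors at random, as evenly as possible. Each edge is cut with probability $t_r(\chi)/\binom\chi2=\theta+\Omega(1/\chi)$. Finally, $e(G)\geq\binom{\chi}2$.
\end{proof}

The next lemma uses the random labeling of~\cite{FKP}. Perarnau and Reed~\cite{PR} identified the role of locally injective homomorphisms and proved a minimum degree version.

\begin{lemma}\label{lem:label}
If $n\geq4\Delta(G)$, then $\ex(G,\fm)\geq e(G)\cdot\ex^\circ(n,\fm)/n^2$.
\end{lemma}

\begin{proof}
Let $F$ attain $\ex^\circ(n,\fm)$ and choose $f:V(G)\to V(F)$ uniformly at random. Keep an edge $uv$ if $f(u)f(v)\in E(F)$, no other neighbor of $u$ is sent to $f(v)$, and no other neighbor of $v$ is sent to $f(u)$. This has probability at least $\frac{2e(F)}{n^2}\bigl(1-\frac{2\Delta(G)}n\bigr)\geq\frac{e(F)}{n^2}$. On the kept graph $f$ is a locally injective homomorphism to $F$, so that graph is $\fm$-free.
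\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
\textit{Upper bound.} Take the largest $n$ with $\ex(n,\fh)<k$, so $n=\Theta(\sqrt k)$. By~\eqref{eq:sim},
\[
k\leq\ex(n+1,\fh)\leq\theta\binom n2+O\bigl(n+\ex(n+1,\fm)\bigr).
\]
Since $\ex(n,\fm)/\binom n2$ is non-increasing, $\ex(n+1,\fm)=O(\ex(\sqrt k,\fm))$. Now use $\rk_\fh(k)\geq\binom n2$.

\textit{Lower bound.} Let $G$ be an extremal host with $m\geq k-1$ edges. By Lemma~\ref{lem:surplus}, it suffices to show that $\ex(G,\fh)\geq\theta m+\Omega(\ex^\circ(\sqrt k,\fm))$. Let $A$ be the set of vertices of degree more than $5\sqrt m$ and let $B$ be its complement. Then $|A|\leq\frac25\sqrt m$, so $e[A]\leq m/10$.

If $e[B]\leq m/10$, color $A$ at random with $\lfloor r/2\rfloor$ of the colors, and $B$ with the others. On average, at most $\frac{m}{5\lfloor r/2\rfloor}\leq\frac{3m}{5r}$ edges are monochromatic. Hence $s(G)=\Omega(m)$, which is more than enough.

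Otherwise, color $G$ uniformly at random. Keep all cut edges, together with a largest $\fm$-free subgraph on the vertices of $B$ with color $1$. The result is $\fh$-free by the definition of $\fm$. By Lemma~\ref{lem:label} with $n=20\sqrt m$, its expected size is at least
\[
\theta m+\frac{e[B]}{r^2}\cdot\frac{\ex^\circ(n,\fm)}{n^2}=\theta m+\Omega\bigl(\ex^\circ(\sqrt k,\fm)\bigr).\qedhere
\]
\end{proof}

\begin{cor}\label{cor:order}
Let $\fh$ be finite with $r\geq2$.
\begin{enumerate}
\item If $\fm$ contains a forest, then $R_\fh(k)=\Theta(\sqrt k)$.
\item Otherwise, $\Omega(k^{1/2+\epsilon})\leq R_\fh(k)\leq O(k^{1-\epsilon})$ for some $\epsilon>0$.
\item If every bipartite member of $\fm$ contains a member of $\fm$ with diameter at most $3$, then $R_\fh(k)=\Theta\bigl(\sqrt k+\ex(\sqrt k,\fm)\bigr)$.
\end{enumerate}
In particular, if $H$ is complete multipartite with at least three classes, the two smallest having sizes $s$ and $t$, then $R_H(k)=\Theta\bigl(\sqrt k+\ex(\sqrt k,K_{s,t})\bigr)$.
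\end{cor}

\begin{proof}
Item (1) holds because forests have linear Tur\'an numbers. For (2), note that $\fm$ contains a bipartite graph, and that a cycle of length at most $h$ has no locally injective homomorphism to a graph of girth more than $h$.

For (3), a locally injective homomorphism from a graph of diameter at most $3$ to a bipartite graph is injective. Passing to a bipartite subgraph of an extremal graph therefore gives $\ex^\circ(n,\fm)\geq\frac12\ex(n,\fm)$. In the last assertion, $K_{s,t}$ belongs to $\fm$ and is contained in each of its members.
\end{proof}

\subsection{Graphs vs.\ Multigraphs}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Put $t=\lfloor n^2/4\rfloor=(n^2-1)/4$ and $m=\binom n2+3$.

\textit{Multigraphs.} Double the three edges of one triangle in $K_n$. For large $n$, every $C_5$-free graph on $n$ vertices has at most $t$ edges, and only the Tur\'an graph has $t$~\cite{Sim}. A $C_5$-free subgraph of our host which uses the whole triangle thus covers at most $t-1$ pairs, and has at most $t+2$ edges. Any other has at most $t+2$ edges as well. Hence $\rk^*_{C_5}(k)\geq m$.

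\textit{Simple graphs.} We show that every graph $G$ with $m$ edges has $\ex(G,C_5)\geq t+3$. If $\chi(G)\leq n-1$, partition $V(G)$ into $n-1$ independent sets and split these into two equal groups at random. The expected size of the cut is
\[
m\cdot\frac{n-1}{2(n-2)}>\frac{n^2}4+\frac14+\frac32=t+2.
\]
Otherwise, $G$ has a subgraph of minimum degree at least $n-1$. As $(n+1)(n-1)/2>m$, this subgraph is $K_n$, and $G$ has three further edges. Each of these has at most one end in the clique.

If the three edges form a forest, a proper $2$-coloring of it extends to a bisection of the clique, which gives a cut of size $t+3$. If they form a triangle, it meets the clique in at most one vertex. Adding it to a Tur\'an graph on the clique then creates no $C_5$.
\end{proof}

\section{Graphs with a Critical Vertex}\label{sec:critical}

In this section, $\fh$ is as in Theorem~\ref{thm:critical}, so no $\fh$-free graph contains $K_1\vee K_r(h)$. We abbreviate $\ex(G)=\ex(G,\fh)$ and $\ex(n)=\ex(n,\fh)$, and set $g(n)=\ex(n)-\theta\binom n2$.

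The \emph{defect graph} of a colored graph $F$ consists of the monochromatic edges and the bichromatic non-edges of $F$. Together with the coloring, it determines $F$. We begin with a routine consequence of stability.

\begin{lemma}\label{lem:structure}
There is a constant $d$ such that, for large $n$, every $\fh$-free graph $F$ with $n$ vertices and $\ex(n)$ edges has a coloring with classes of size $n/r+O(1)$ whose defect graph has maximum degree at most $d$. Moreover, $\ex(n+1)-\ex(n)=\theta n+O(1)$.
\end{lemma}

\begin{proof}
By the Erd\H{o}s--Simonovits structure theorem~\cite{Sim}, $F$ has minimum degree $(\theta+o(1))n$ and differs from a Tur\'an graph in $o(n^2)$ edges. Take a coloring which cuts as many edges as possible. Its classes have size $n/r+o(n)$, and there are $o(n^2)$ defects.

A vertex with $\Omega(n)$ neighbors in its own class would have $\Omega(n)$ neighbors in every class, and hence a $K_r(h)$ in its neighborhood. So there is no such vertex, and by the minimum degree, every vertex lies in $o(n)$ defects. If a vertex now had $h$ neighbors in its own class, these would extend greedily to a $K_r(h)$ in its neighborhood. Thus every vertex has fewer than $h$ neighbors in its own class. As $e(F)\geq t_r(n)$, there are $O(n)$ defects in all.

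The smallest class therefore contains $h+1$ vertices which each lie in $O(1)$ defects, and these have at least $\theta n-O(1)$ common neighbors. Joining a new vertex to the common neighbors of $h$ vertices creates no member of $\fh$, because in any copy one of those $h$ vertices could replace the new one. Hence $\ex(n+1)\geq\ex(n)+\theta n-O(1)$. Doing the same after deleting a vertex of minimum degree gives $\delta(F)\geq\theta n-O(1)$.

It follows that each class has size at most $n/r+O(1)$, and then that each vertex lies in $O(1)$ defects. Finally, $\ex(n)-\ex(n-1)\leq\delta(F)\leq2e(F)/n\leq\theta n+O(1)$.
\end{proof}

In particular, $g(n)=\Theta(n)$, and $\varphi$ has slope $\theta+O(1/n)$ between $\binom n2$ and $\binom{n+1}2$. We next show that the gains from disjoint cliques in a host can be added together.

\begin{lemma}\label{lem:tile}
There is a constant $c$ such that the following holds for every large multiple $b$ of $r$. If $G$ contains $j$ vertex-disjoint copies of $K_b$, then $\ex(G)\geq\theta e(G)+j\bigl(g(b)-c\bigr)$.
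\end{lemma}

\begin{proof}
Let $F$ be extremal on $b$ vertices and colored as in Lemma~\ref{lem:structure}, with defect graph $P$. A \emph{piece} of a colored graph is a set of at most $h$ vertices which induces a connected subgraph of the defect graph. Its \emph{type} is that subgraph, up to color-preserving isomorphism. Call a type \emph{common} if $F$ has more than $h(d+1)$ disjoint pieces of that type. Single vertices have common type.

If all pieces of a colored graph $F^*$ have common type, then $F^*$ is $\fh$-free. Indeed, split any set $Z$ of at most $h$ vertices into the components it induces in the defect graph. Map these one at a time onto pieces of $F$ of the same type, avoiding the vertices already used and their neighbors in $P$. This embeds $F^*[Z]$ in $F$.

There are boundedly many types, so some set $Y$ of $O(1)$ vertices meets every piece of $F$ whose type is not common. Enlarging $Y$ by $O(1)$ vertices, we may make the classes exactly equal by recoloring vertices of $Y$. Do so, and discard from $P$ all edges which meet $Y$. The new coloring and defect graph define a graph $F'$ with $e(F')\geq\ex(b)-O(1)$, all of whose pieces have common type.

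Now place $F'$ on each of the $j$ cliques by independent random bijections, and color the other vertices of $G$ uniformly and independently. Let $F^*$ be the graph on $V(G)$ with this coloring and with no defects other than those of the $j$ copies of $F'$. It is $\fh$-free. It contains $e(F')$ edges of each clique, and every other edge of $G$ with probability exactly $\theta$.
\end{proof}

Taking $G=K_n$ gives $\liminf_n g(n)/n\geq(g(b)-c)/b$. Since $g(n+1)-g(n)=O(1)$, the limit $\gamma=\lim g(n)/n$ exists, and it is positive. Therefore
\begin{equation}\label{eq:phi}
\varphi(m)=\theta m+(\gamma+o(1))\sqrt{2m}.
\end{equation}

\begin{lemma}\label{lem:nearclique}
Suppose that $G$ has $m$ edges and $\ex(G)\leq\varphi(m)$, and put $n=\sqrt{2m}$. Then, as $m\to\infty$, some set $S$ of $(1+o(1))n$ vertices spans $(1-o(1))m$ edges.
\end{lemma}

\begin{proof}
Fix $\epsilon>0$ and choose $b$ with $(g(b)-c)/b>\gamma/(1+\epsilon)$. Let $S$ be the vertex set of a maximal collection of disjoint copies of $K_b$, and let $T=V(G)\setminus S$. By Lemma~\ref{lem:tile} and~\eqref{eq:phi}, $|S|\leq(1+\epsilon)n$ for large $m$. It is enough to show that $o(m)$ edges meet $T$, as we may then let $\epsilon$ tend to $0$ slowly. Note that $s(G)=O(n)$.

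For fixed $\eta>0$, only $O(n)$ vertices have degree more than $\eta n$. Since $G[T]$ is $K_b$-free, Ramsey's theorem partitions those which lie in $T$ into $o(n)$ independent sets. The rest of $T$ can be partitioned into $\eta n+1$ independent sets. Hence $\chi(G[T])=o(n)$, and Lemma~\ref{lem:surplus} yields $e[T]=o(m)$.

Next, include each vertex of $S$ in a set $S'$ with probability $\eta$. Giving $S'$ one color and $T$ another,
\[
s(G)\geq\E s(G[S'\cup T])\geq\frac\eta r\,e[S,T]-\eta^2m-e[T].
\]
So $e[S,T]\leq r\eta m+o(m)$, and $\eta$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
Suppose that there are non-complete graphs $G$ with $m\to\infty$ edges and $\ex(G)\leq\varphi(m)$. Take $n$ and $S$ from Lemma~\ref{lem:nearclique}. We choose a small constant $\eta$, then a large constant $L$, and then a small constant $\delta$. The constants implied by $O(\cdot)$ below do not depend on these.

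Let $C$ be the set of vertices with at least $(1-\eta)n$ neighbors in $S$. It differs from $S$ in $o(n)$ vertices. Put $N=|C|$ and $X=V(G)\setminus C$. Let $D$ be the complement of $G[C]$, and let $E_X$ be the set of edges meeting $X$. Then $\Delta(D)\leq2\eta n$, each vertex of $X$ has at least $\eta n/2$ non-neighbors in $C$, and
\[
0<W:=e(D)+|E_X|=o(n^2).
\]

Let $F$ be extremal on $N$ vertices and colored as in Lemma~\ref{lem:structure}. A coloring $\psi$ of $G$ is \emph{admissible} if it has the same class sizes on $C$ as $F$ has. Given such a $\psi$, place $F$ on $C$ by a random color-preserving bijection, and add all cut pairs which meet $X$. The resulting graph is $\fh$-free. Indeed, among any $h$ of its vertices, those in $X$ can be replaced one at a time by unused vertices of $F$ of the same color which form no defect with the others.

A monochromatic edge of $D$ lands on an edge of $F$ with probability $O(1/n)$. Also, $m=\binom N2+|E_X|-e(D)$, so $\varphi(m)=\ex(N)+\theta(|E_X|-e(D))+O(W/n)$. Writing
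\[
\sigma(\psi)=\sum_{e\in E_X}\bigl(\mathbf 1_{\psi\text{ cuts }e}-\theta\bigr)-\sum_{e\in E(D)}\bigl(\mathbf 1_{\psi\text{ cuts }e}-\theta\bigr),
\]
we obtain
\begin{equation}\label{eq:gain}
\ex(G)-\varphi(m)\geq\sigma(\psi)-O(W/n).
\end{equation}
In each of three cases, we find a random admissible $\psi$ for which the right-hand side has positive mean. Note that a uniformly random admissible coloring cuts each pair in $C$ with probability $\theta+O(1/n)$.

\emph{Case 1:} $e(D)\geq W/3$.\\
Take a matching in $D$ with $j=\lceil e(D)/(4\eta n)\rceil=o(n)$ edges. Give both ends of each matching edge the same color, chosen uniformly and independently, and complete this to an admissible coloring uniformly at random. The class sizes left for the rest of $C$ have means $(N-2j)/r+O(1)$ and variances $O(n)$, even when one matching edge has its color fixed. So every pair of $C$ outside the matching is cut with probability $\theta+O(1/n)$. Edges in $E_X$ are cut with probability $\theta$. Hence $\E\sigma\geq\theta W/(12\eta n)-O(W/n)$, which suffices for small $\eta$.

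\emph{Case 2:} $e[X]\geq\delta W$.\\
Color $C$ by a uniformly random admissible coloring. Color $X$ by a best coloring of $G[X]$, with the colors permuted at random. By Lemma~\ref{lem:surplus}, $\E\sigma\geq\Omega(\sqrt{\delta W})-O(W/n)$, which suffices as $W=o(n^2)$.

\emph{Case 3:} $e[X]<\delta W$ and $e[X,C]\geq W/3$.\\
Color $C$ as in Case 2. For $x\in X$, let $d_x$ be its number of neighbors in $C$, and let $b_x$ be the number of these with color $2$ minus the number with color $1$. Let $p_x$ be the point of $[-1/r,1/r]$ nearest to $Lb_x/n$. Independently for each $x$, use color $1$ with probability $1/r+p_x$, color $2$ with probability $1/r-p_x$, and each other color with probability $1/r$. Then
\[
\E\sigma=\sum_{x\in X}\E[p_xb_x]-2\sum_{xy\in E(G[X])}\E[p_xp_y]-O(W/n).
\]
Now, $b_x$ is the sum of $d_x$ values sampled without replacement from $N$ values in $\{0,\pm1\}$. It has mean $O(1)$ and variance
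\[
\Bigl(\frac2r+o(1)\Bigr)d_x\frac{N-d_x}{N-1}\geq\frac{\eta d_x}{2r}.
\]
By Hoeffding's inequality, $p_x=Lb_x/n$ except with exponentially small probability. Thus $\E[p_xb_x]\geq L\eta d_x/(3rn)$, while $\E p_x^2=O(L^2/n)$. It follows that
\[
\E\sigma\geq\Bigl(\frac{L\eta}{9r}-O(L^2\delta)-O(1)\Bigr)\frac Wn,
\]
which suffices by the choice of $L$ and $\delta$.

This contradiction proves the first assertion. Item (1) and the bound $\rk_\fh(k)\leq\varphi^{-1}(k)$ follow at once. For the other half of (2), take the largest $n$ with $\ex(n)<k$ and put $k'=k-\ex(n)=O(n)$. The disjoint union of $K_n$ and an extremal host for $k'$ shows, by Corollary~\ref{cor:order}(1), that
\[
\rk_\fh(k)\geq\binom n2+\frac{k'}\theta-O(\sqrt{k'})=\varphi^{-1}(k)-O(k^{1/4}).
\]
Finally, (3) follows from (2) and~\eqref{eq:phi}.
\end{proof}

\begin{remark}\label{rem:2k3}
It is not enough to assume that $\fm$ contains a forest. For two disjoint triangles, $\ex(n,2K_3)=t_2(n-1)+n-1$~\cite{Moon}, so $\gamma=3/4$. In any $2K_3$-free subgraph of $2K_a$, one of the two halves is triangle-free. With $m=e(2K_a)$, we get $\ex(2K_a,2K_3)\leq m/2+a+O(1)$, whereas $\varphi(m)=m/2+\frac{3\sqrt2}4a+O(1)$.
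\end{remark}

\section{Random Hosts}\label{sec:random}

To prove Theorem~\ref{thm:random}, we build a finite family $\ff$ of bipartite graphs whose Tur\'an number has order $n^{5/3}$, and for which every $\ff$-free graph lies inside one of very few graphs of that size. Such a family gains nothing from the freedom of a random host. We then realize $\ff$ inside a decomposition family.

\subsection{An Incidence Theorem}

Let $\Gamma$ be the bipartite graph with vertices $w_i$ and $x_i^j$ and edges $w_ix_i^j$ and $x_i^jx_{i+1}^j$, where $i\in\mathbb Z_{60}$ and $j\in[4]$.

\begin{lemma}\label{lem:plane}
Let $e$ be any edge of $\Gamma$. In every copy of $\Gamma-e$ in the point--line incidence graph of $PG(2,q)$, the two ends of $e$ are adjacent.
\end{lemma}

\begin{proof}
Write $x_i=x_i^4$. By symmetry, we may suppose that $e$ is $w_0x_0$ or $x_{-1}x_0$. The incidence graph is $C_4$-free, so $w_i$ and $w_{i+1}$ are a point and a line which are not incident. Hence the map $\pi_i:N(w_i)\to N(w_{i+1})$, which sends $z$ to the common neighbor of $z$ and $w_{i+1}$, is a projectivity.

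The composition $\pi_0\pi_{59}\cdots\pi_1$ fixes $x_1^1$, $x_1^2$ and $x_1^3$, and a projectivity of a projective line over a field with three fixed points is the identity. Since $\pi_i(x_i)=x_{i+1}$ for $1\leq i\leq58$, the vertex $z=\pi_{59}(x_{-1})$ satisfies $\pi_0(z)=x_1$. So $z$ is adjacent to $x_{-1}$, $w_0$ and $x_1$. As $x_0$ is adjacent to two of these three vertices, $x_0=z$.
\end{proof}

On the other hand, $\Gamma$ is easy to find. We follow Janzer's approach to graphs of this shape, which rests on the following lemma.

\begin{lemma}[{Janzer~\cite[Lemma 2.5]{Janzer}}]\label{lem:janzer}
Let $\ell\geq2$, and let $\sim$ be a symmetric relation on the vertices of a non-empty $n$-vertex graph. Suppose that for all vertices $u,v$, at most $\alpha d(v)$ neighbors $w$ of $v$ satisfy $u\sim w$, where $\alpha<\bigl(2^{20}\ell^3(\log n)^4n^{1/\ell}\bigr)^{-1}$. Then there is a closed walk $v_1\dots v_{2\ell}$ with $v_i\not\sim v_j$ for all $i\neq j$.
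\end{lemma}

\begin{lemma}\label{lem:gamma}
A bipartite graph on $n$ vertices which contains neither $C_4$ nor $\Gamma$ has $O(n^{1.48})$ edges.
\end{lemma}

\begin{proof}
Put $\delta=0.02$ and $\Delta=n^{1/2+\delta}$, and suppose that there are at least $5n^{3/2-\delta}$ edges. As $\sum_vd(v)(d(v)-1)\leq n^2$, at most $2n^{3/2-\delta}$ edges meet vertices of degree more than $\Delta$. Delete these vertices, and then repeatedly delete vertices of degree less than $n^{1/2-\delta}$. At least $2n^{3/2-\delta}$ edges remain, and so there are $\Omega(n^{5/2-3\delta})$ paths with three edges. Two such paths with the same ends are internally disjoint, as there is no $C_4$.

Form an auxiliary graph whose vertices are the labeled stars $(w;x^1,\dots,x^4)$ with center $w$. Join two disjoint stars $(w;x^1,\dots,x^4)$ and $(w';y^1,\dots,y^4)$ if $x^jy^j$ is an edge for each $j$. There are at most $n\Delta^4=n^{3+4\delta}$ stars, and by convexity there are $\Omega\bigl(n^2(n^{1/2-3\delta})^4\bigr)$ adjacent pairs. Pass to a subgraph of minimum degree $\Omega(n^{1-16\delta})$.

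A neighbor of a given star is determined by its center, again because there is no $C_4$. So at most $\Delta+1$ of these neighbors contain any one vertex. Let two stars be related if they intersect. Lemma~\ref{lem:janzer} applies with $\ell=30$ and $\alpha=O(n^{-1/2+17\delta})=O(n^{-0.16})$, since there are at most $n^4$ stars and $4/30<0.16$. It gives a $60$-cycle of pairwise disjoint stars, which is a copy of $\Gamma$.
\end{proof}

We now go up one dimension, as in the reduction of Erd\H{o}s and Simonovits~\cite{ES}. Let $\Gamma^+$ be obtained from $\Gamma$ by adding an edge $uv$, joining $u$ to one side of $\Gamma$, and joining $v$ to the other. For a prime $q\equiv3\pmod4$, Brown's graph $\mathsf B_q$~\cite{Brown} has vertex set $\mathbb F_q^3$, with $x$ and $y$ adjacent when $(x-y)\cdot(x-y)=1$. It is $(q^2-q)$-regular and $K_{3,3}$-free, and no neighborhood contains three collinear points.

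\begin{lemma}\label{lem:brown}
Let $e$ be an edge of $\Gamma$. In every copy of $\Gamma^+-e$ in $\mathsf B_q$, the two ends of $e$ are adjacent.
\end{lemma}

\begin{proof}
Let $x\in N(v)\setminus\{u\}$ and $y\in N(u)\setminus\{v\}$. Expanding gives $(x-y)\cdot(x-y)=1-2(x-u)\cdot(y-v)$. So $x$ and $y$ are adjacent exactly when the projective point spanned by $x-u$ lies on the projective line $(y-v)^\perp$. Distinct $x$ give distinct points, because $N(v)$ has no three collinear points, and likewise distinct $y$ give distinct lines. Now apply Lemma~\ref{lem:plane}.
\end{proof}

\subsection{A Rigid Family}

Let $\ff$ consist of the connected bipartite graphs which have at most $3000$ vertices, contain three disjoint edges, and are not subgraphs of any $\mathsf B_q$. Since $K_{3,3}\in\ff$ and each $\mathsf B_q$ is $\ff$-free, $\ex(n,\ff)=\Theta(n^{5/3})$.

For a graph $S$, let $\cl(S)$ be obtained from $S$ by adding every pair which plays the role of $e$ in a copy of $\Gamma^+-e$ in $S$, for some edge $e$ of $\Gamma$. The next lemma encodes a graph by a small subgraph, in the spirit of Kleitman and Winston~\cite{KW}.

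\begin{lemma}\label{lem:container}
Let $\epsilon=0.002$ and let $N$ be large.
\begin{enumerate}
\item If $S$ is bipartite and $\ff$-free, then $\cl(S)$ is $K_{3,3}$-free.
\item Every bipartite $\ff$-free graph $F$ on $N$ vertices has a subgraph $S$ with $e(S)\leq2N^{5/3-\epsilon}$ and $F\subseteq\cl(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $\cl(S)$ contains $K_{3,3}$. For each of its nine edges, take either the edge itself, if it lies in $S$, or a copy of $\Gamma^+-e$ which witnesses it. The union is a connected subgraph of $S$ with at most $9\cdot302$ vertices, and it has three disjoint edges. It is not in $\ff$, so it embeds in some $\mathsf B_q$. By Lemma~\ref{lem:brown}, all nine pairs are then edges of $\mathsf B_q$, a contradiction.

(2) As $F$ is $K_{3,3}$-free, $e(F)=O(N^{5/3})$ and $\sum_vd(v)^3=O(N^3)$. Hence $O(N^{5/3-2\epsilon})$ edges meet vertices of degree more than $N^{2/3+\epsilon}$. Begin by putting these edges in $S$.

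Suppose that $F'=F\setminus\cl(S)$ has at least $N^{5/3-\epsilon}$ edges. By convexity it has $\Omega(e(F')^4/N^4)$ copies of $C_4$, so some edge $uv$ lies in $\Omega(N^{1-3\epsilon})=\Omega(N^{0.994})$ of them. Let $\Lambda$ be the subgraph of $F'$ between $N_{F'}(u)\setminus\{v\}$ and $N_{F'}(v)\setminus\{u\}$. It is $C_4$-free, and it has $\Omega(N^{0.994})$ edges and at most $2N^{2/3+\epsilon}$ vertices.

Add to $S$ a maximal $\Gamma$-free subgraph of $\Lambda$, together with all edges of $F'$ at $u$ or $v$. By Lemma~\ref{lem:gamma}, we have added $O(N^{0.99})$ edges. By maximality, $\cl(S)$ now contains all of $\Lambda$.

Repeat this for as long as possible. There are $O(N^{5/3-0.994})$ rounds, which add $O(N^{5/3-2\epsilon})$ edges in total. Finally, add the fewer than $N^{5/3-\epsilon}$ edges still outside $\cl(S)$.
\end{proof}

\begin{prop}\label{prop:rigid}
If $0<a<0.002$ and $p=N^{-a}$, then whp $\ex(G(N,p),\ff)\leq4pN^{5/3}$.
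\end{prop}

\begin{proof}
There are $\exp\bigl(O(N^{5/3-\epsilon}\log N)\bigr)$ bipartite $\ff$-free graphs $S$ on $[N]$ with at most $2N^{5/3-\epsilon}$ edges. For each, $\cl(S)$ has at most $N^{5/3}$ edges by Lemma~\ref{lem:container}(1) and the K\H{o}v\'ari--S\'os--Tur\'an bound. The probability that $G(N,p)$ contains more than $2pN^{5/3}$ of them is at most $\exp(-pN^{5/3}/3)$. So whp this happens for no $S$. Every $\ff$-free graph has a bipartite subgraph with at least half of its edges, and Lemma~\ref{lem:container}(2) finishes the proof.
\end{proof}

Foucaud, Krivelevich and Perarnau~\cite{FKP} conjectured that, for each family $\ff$, every $d$-regular graph has a spanning $\ff$-free subgraph of minimum degree $\Omega(\ex(d,\ff)/d)$; see~\cite[Conjecture 1]{PR}. Our family is a counterexample.

\begin{cor}\label{cor:fkp}
For some $\delta>0$ and infinitely many $d$, there is a $d$-regular graph whose spanning $\ff$-free subgraphs all have average degree $O\bigl(\ex(d,\ff)/d^{1+\delta}\bigr)$.
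\end{cor}

\begin{proof}
Take $p=N^{-0.001}$. Whp $G(N,p)$ has $\lfloor\delta(G(N,p))/2\rfloor$ edge-disjoint Hamilton cycles~\cite{KKO}, and so a spanning $d$-regular subgraph with $d\sim pN$. Its spanning $\ff$-free subgraphs have average degree $O(pN^{2/3})=O(p^{1/3}d^{2/3})$.
\end{proof}

\subsection{Back to Non-bipartite Graphs}

It remains to prove a version of~\eqref{eq:sim} inside a random graph.

\begin{prop}\label{prop:relative}
Let $H$ be a graph with $\chi(H)=r+1\geq3$ and decomposition family $\fm$. If $a>0$ is sufficiently small and $p=N^{-a}$, then whp $G=G(N,p)$ satisfies
\[
\ex(G,H)\leq\theta e(G)+r\cdot\ex(G,\fm)+O(N^{3/2}).
\]
\end{prop}

\begin{proof}
Put $\beta=1/(10h^r)$ and suppose that $a\leq\beta/h^2$. Whp, $G$ has the following properties.
\begin{enumerate}
\item[(G1)] If $A$ is the adjacency matrix and $J$ is the all-ones matrix, then $\|A-pJ\|=O(\sqrt N)$.
\item[(G2)] Every $H$-free subgraph with at least $\theta e(G)$ edges can be made $r$-partite by deleting $o(pN^2)$ edges.
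\item[(G3)] For every set $U$ of at least $N/(2r)$ vertices there is a set $X_U$ of $O(p^{-h})$ vertices such that every set $S$ of at most $h$ vertices outside $U\cup X_U$ has at least $p^{|S|}|U|/2$ common neighbors in $U$.
\end{enumerate}
Here (G1) is the standard bound on the norm of a random matrix, and (G2) is the stability theorem for random graphs~\cite{CG,Samotij}. For (G3), fix $U$. Disjoint sets $S$ fail independently, each with probability at most $\exp(-p^hN/(16r))$. By a union bound, whp no $U$ has $32rp^{-h}$ disjoint failing sets. Let $X_U$ be the union of a maximal disjoint collection of them.

Let $F$ be a largest $H$-free subgraph of $G$, and let $V_1,\dots,V_r$ be the classes of a coloring which cuts as many edges of $F$ as possible. Call the monochromatic edges of $F$ \emph{inner}, and the cut edges of $G$ outside $F$ \emph{missing}. Say there are $x$ inner and $y$ missing edges. The cut edges of $G$ form an $H$-free graph, so $y\leq x$, and $x=o(pN^2)$ by (G2). By (G1), it follows that $|V_i|=(1/r+o(1))N$, and also that
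\[
e(F)\leq\theta e(G)+x-y+O(N^{3/2}).
\]
So we need to bound $x-y$.

Let $X=\bigcup_iX_{V_i}$, and let $\mu(v)$ count the missing edges at $v$. For a small constant $\eta=\eta(r)$, put $Z=\{v:\mu(v)\geq\eta pN\}$. Then $|Z|\leq2y/(\eta pN)=o(N)$, so by (G1),
\begin{equation}\label{eq:Z}
e_G[Z]\leq p|Z|^2+O(N^{3/2})=o(y)+O(N^{3/2}).
\end{equation}
Let $\iota(v)$ count the inner edges $vz$ with $z\notin Z$, and set
\[
B=\bigl\{v\notin X:\iota(v)\geq\max\{N^{1-\beta},\mu(v)/8\}\bigr\}.
\]

\emph{Step 1:} $|B|\leq\sqrt N$.\\
If not, we may take $B'\subseteq B\cap V_1$ of size $\sqrt N/r$. For $v\in B'$ and $i\geq2$, the number of $F$-neighbors of $v$ in $V_i$ is at least $\mu(v)/8$ by the choice of the coloring, and at least $pN/(4r)-\mu(v)$ by (G3). Hence it is at least $pN/(36r)$. Let $Q$ be the set of pairs $(v,z_1)$ such that $v\in B'$, $z_1\notin Z$ and $vz_1$ is inner. Then $|Q|\geq|B'|N^{1-\beta}$.

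We count tuples $(v,z_1,\dots,z_r)\in B'\times V_1\times\dots\times V_r$ by summing products of indicators, with one factor for each pair of coordinates. By (G1), replacing the indicator of an edge of $G$ by $p$ in such a sum changes it by $O(|B'|N^{r-1/4})$. To see this, fix all coordinates except the two concerned.

Put $\kappa=\binom r2+r-1$ and $T=p^\kappa|Q|N^{r-1}\geq|B'|N^{r-3\beta/2}$, so that all these errors are $o(T)$. Consider the tuples with $(v,z_1)\in Q$, with $vz_i\in F$ for all $i\geq2$, and with $z_iz_j\in G$ for all $i<j$. There are at least $(36r)^{1-r}T-o(T)$ of them.

To bound those which contain a missing edge, weaken $vz_i\in F$ to $vz_i\in G$. Since $z_1\notin Z$, a given $z_1z_j$ is missing in at most $p^{\kappa-1}|Q|\cdot\eta pN\cdot N^{r-2}+o(T)=(\eta+o(1))T$ of them. A given $z_iz_j$ with $2\leq i<j$ is missing in at most $p^{\kappa-1}|Q|yN^{r-3}+o(T)=o(T)$. So for small $\eta$, $\Omega(T)$ copies of $K_{r+1}$ in $F$ meet $B'$.

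Keeping $B'$, and every other vertex with probability $N^{-1/2}$, we find $n'=\Theta(\sqrt N)$ vertices which span $\Omega\bigl((n')^{r+1-3\beta}\bigr)$ copies of $K_{r+1}$. By a theorem of Erd\H{o}s~\cite{Erdos}, an $(r+1)$-uniform hypergraph on $n'$ vertices with $(n')^{r+1-1/h^r}$ edges contains a complete $(r+1)$-partite hypergraph with classes of size $h$. Thus $H\subseteq K_{r+1}(h)\subseteq F$, a contradiction.

\emph{Step 2:} few inner edges meet $Y=\{v:\mu(v)\geq N^{1-\beta/2}\}$.\\
By Step 1, $O(N^{3/2})$ edges meet $B\cup X$. Every other inner edge either lies inside $Z$ or is counted by $\iota(v)$ for some $v\notin B\cup X$. With~\eqref{eq:Z}, this gives $y\leq x\leq(\frac14+o(1))y+O(N^{2-\beta})$. So $y=O(N^{2-\beta})$, and $|Y|=O(N^{1-\beta/2})$.

Since $Z\subseteq Y$, an inner edge which meets $Y$ but does not lie inside $Z$ is counted by $\iota(v)$ for some $v\in Y$. Moreover, $\iota(v)\leq\mu(v)/8$ for $v\in Y\setminus(B\cup X)$. Hence at most $(\frac14+o(1))y+O(N^{3/2})$ inner edges meet $X\cup Y$.

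\emph{Step 3:} each $F[V_i\setminus(X\cup Y)]$ is $\fm$-free.\\
Otherwise, all of $H$ except for $r-1$ independent sets embeds in this graph. Embed those sets in the other classes, one vertex at a time, avoiding $X\cup Y$. At each step, (G3) offers at least $p^hN/(4r)$ common neighbors in $G$ of the vertices already placed in other classes. Only $O(N^{1-\beta/2})=o(p^hN)$ of them are already used, lie in $X\cup Y$, or are reached by a missing edge. So $H\subseteq F$, a contradiction.

Steps 2 and 3 give $x-y\leq r\cdot\ex(G,\fm)+O(N^{3/2})$, as needed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Let $H$ be the join of the members $F_1,\dots,F_j$ of $\ff$, so $r=2j-1$. Each $F_i$ is left by deleting $2j-2$ independent sets from $H$, and so $\ff\subseteq\fm$.

Conversely, delete any $2j-2$ independent sets, each of which lies inside a single $F_i$. Either some $F_i$ is untouched, or at least two of the $F_i$ lose just one independent set. In the latter case, each of those two keeps at least three vertices, as it has three disjoint edges, and so a $K_{3,3}$ remains. Thus a graph is $\fm$-free if and only if it is $\ff$-free, and $\ex(n,H)=\theta\binom n2+\Theta(n^{5/3})$ by~\eqref{eq:sim}.

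Fix a small $a>0$ and put $p=N^{-a}$. By Propositions~\ref{prop:rigid} and~\ref{prop:relative}, for every large $N$ there is a graph $G$ with
\[
e(G)=p\binom N2+O(N^{3/2})\qquad\text{and}\qquad\ex(G,H)\leq\theta p\binom N2+(4r+1)pN^{5/3}.
\]
Given $k$, take the largest $N$ for which the last expression is less than $k$. Then $k=\Theta(N^{2-a})$ and $R_H(k)=O(N^{5/3-a})$. Finally, $\frac{5/3-a}{2-a}<\frac56$.
\end{proof}

\section{The 4-Cycle}\label{sec:c4}

Throughout this section, we write
\[
\ell=k-1,\qquad\alpha=\sqrt{2\ell/3},\qquad M(\ell)=\max_{a\in\mathbb N}a\biggl(\ell-\binom a2\biggr).
\]
The maximum is attained only at values $a=(1+o(1))\alpha$, and $M(\ell)=(1+o(1))\alpha^3$.

We first prove the asymptotic bound, together with stability. We need the following case of Kahn's form of the Frankl--R\"odl--Pippenger theorem.

\begin{theorem}[Kahn~\cite{Kahn}]\label{thm:kahn}
Let $t$ be a fractional matching in a hypergraph with edges of bounded size, and let $w\geq1$ be a bounded weight function on the edges. Suppose that $\sum_et(e)\to\infty$, and that $\sum_{e\supseteq\{u,v\}}t(e)=o(1)$ uniformly over pairs of distinct vertices. Then some matching has weight at least $(1-o(1))\sum_ew(e)t(e)$.
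\end{theorem}

\begin{lemma}\label{lem:c4stable}
If $\ex(G,C_4)\leq\ell$ and $e(G)\geq M(\ell)$, then $G$ differs in $o(\alpha^3)$ edges from a complete bipartite graph with parts of sizes $(1+o(1))\alpha$ and $(1+o(1))\alpha^2$.
\end{lemma}

\begin{proof}
Forests are $C_4$-free, so $|V(G)|\leq2\ell$ and $\Delta(G)\leq\ell$. Since $\ex^\circ(n,C_4)=\ex(n,C_4)=\Theta(n^{3/2})$, Lemma~\ref{lem:label} shows that a subgraph of $G$ with maximum degree $\Delta$ has $O(\ell\sqrt\Delta)$ edges. In particular, $e(G)=O(\ell^{3/2})$.

Fix a small $\eta>0$. Let $A$ be the set of vertices of degree at least $\eta\ell$, so $|A|=O(\sqrt\ell/\eta)$. Let $B$ be the set of vertices $v\notin A$ which have $d_v\geq\eta\sqrt\ell$ neighbors in $A$. All but $O(\sqrt\eta\,\ell^{3/2})$ edges join $A$ to $B$.

Fix an integer $J=J(\eta)\geq100|A|^2/\ell$. Consider the linear program which maximizes $\sum_{v\in B}\sum_{j\leq J}j\,t_{v,j}$ over $t_{v,j}\geq0$, subject to
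\[
\sum_jt_{v,j}\leq1\quad\text{for all }v\in B,\qquad\sum_{v,j}t_{v,j}\binom j2\Big/\binom{d_v}2\leq1.
\]
We claim that its value is at most $(1+o(1))\ell$. For $v\in B$ and $S\subseteq N(v)\cap A$ with $1\leq|S|\leq J$, form the hyperedge $\{v\}\cup\binom S2$ on the vertex set $B\cup\binom A2$. Give it weight $|S|$ and fractional value $t_{v,|S|}/\binom{d_v}{|S|}$. The constraints make this a fractional matching. The hyperedges through two given vertices have total value $O(1/\ell+|B|/\ell^{3/2})=o(1)$. Joining $v$ to $S$ for each hyperedge of a matching gives a $C_4$-free subgraph of $G$, so Theorem~\ref{thm:kahn} proves the claim.

By duality, there is some $Y\geq0$ such that
\[
Y+\sum_{v\in B}\max_{j\leq J}\biggl(j-Y\binom j2\Big/\binom{d_v}2\biggr)\leq(1+o(1))\ell.
\]
Put $\lambda=\max\{\sqrt{2Y},\sqrt\ell/10\}$ and $x_v=d_v/\lambda$. For any $x>0$, the choice $j=\lceil x^2\rceil$ gives
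\[
j-\frac1{x^2}\binom j2\geq\frac{x^2+1}2=x+\frac{(x-1)^2}2.
\]
This is clear when $j=1$. Otherwise, the difference of the two sides is concave in $x^2$ and vanishes at $x^2=j-1$ and $x^2=j$. Applying this with $x=x_v$ and multiplying by $\lambda$,
\[
e[A,B]+\frac\lambda2\sum_{v\in B}(x_v-1)^2\leq\lambda(\ell-Y)+o(\ell^{3/2}).
\]
Since $e[A,B]>\ell^{3/2}/2$, we must have $\lambda=\sqrt{2Y}$. The function $\lambda(\ell-\lambda^2/2)$ has its unique maximum on $\lambda\geq0$ at $\lambda=\alpha$, where it equals $\alpha^3$.

Now let $\eta$ tend to $0$ slowly. We obtain $e(G)=(1+o(1))\alpha^3$, $\lambda=(1+o(1))\alpha$ and $\sum_v(x_v-1)^2=o(\ell)$. So there is a set $B'\subseteq B$ of $(1+o(1))\alpha^2$ vertices, each of which has $(1+o(1))\alpha$ neighbors in $A$.

It remains to show that these neighborhoods nearly coincide. For $\pi\in\binom A2$, let $c(\pi)$ count the common neighbors of $\pi$ in $B'$, and let $c^*=\max_{v\in B'}\binom{d_v}2=(\frac12+o(1))|B'|$. Join $v\in B'$ to each $\pi\subseteq N(v)$ with weight $1/\max\{c(\pi),c^*\}$. This is a fractional matching in a bipartite graph, so there is a matching of size at least $\sum_\pi\min\{1,c(\pi)/c^*\}$. Give each matched $v$ its two edges to $\pi$, and each other $v\in B'$ one edge to $A$. The result is $C_4$-free, so
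\[
\sum_\pi\min\{1,c(\pi)/c^*\}\leq\ell-|B'|=\bigl(\tfrac12+o(1)\bigr)\alpha^2=(1+o(1))\sum_\pi c(\pi)/|B'|.
\]
Each term on the left is at least $c(\pi)/|B'|$. It is at least $(1+\epsilon)c(\pi)/|B'|$ if $c(\pi)\leq(1-\epsilon)|B'|$, for any small fixed $\epsilon>0$. Therefore at least $(\frac12-o(1))\alpha^2$ pairs have $c(\pi)=(1-o(1))|B'|$. These pairs cover at least $(1-o(1))\alpha$ vertices, each adjacent to almost all of $B'$, and such vertices account for almost all edges of $G$.
\end{proof}

\begin{lemma}\label{lem:c4exact}
If $\ell$ is large, $\ex(G,C_4)\leq\ell$, $e(G)\geq M(\ell)$ and $\delta(G)\geq0.9\alpha$, then $G$ is one of the graphs in Theorem~\ref{thm:c4}.
\end{lemma}

\begin{proof}
Let $A$ now be the set of vertices of degree at least $0.8\alpha^2$, let $a=|A|$, and let $B$ be the set of all other vertices. By Lemma~\ref{lem:c4stable} and the minimum degree,
\[
a=(1+o(1))\alpha,\qquad|B|=(1+o(1))a^2,\qquad e[B]=o(a^3).
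\]
Let $X$ consist of the vertices of $B$ with at least $10^{-4}a^2$ neighbors in $B$, so $|X|=o(a)$. Put $G'=G[B\setminus X]$ and $e'=e(G')$. Then $e[B]\leq e'+0.81a^2|X|$. Let $Z$ consist of the vertices of $B\setminus X$ with fewer than $0.85a$ neighbors in $A$. Each has degree at least $0.04a$ in $G'$, so $|Z|\leq50e'/a=o(a^2)$. We build a $C_4$-free subgraph of $G$ in three stages.

\emph{Edges inside $A$.} Take a maximum matching $I$ of $G[A]$, say with $\nu$ edges. As $K_a$ is a union of $a$ matchings, $\nu\geq e[A]/a$.

\emph{Edges inside $B$.} Sample each edge of $G'$ with probability $p=200/a$. Then discard every sampled edge which lies in a sampled $C_4$, or which has an end with more than $a/3$ other vertices within distance $2$ in the sample. Given that $uv$ is sampled, it lies in at most $2e'p^3=o(1)$ copies of $C_4$ on average. Also, the expected number of other vertices within distance $2$ of $u$ is at most
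\[
1+2p\cdot10^{-4}a^2+2e'p^2=(0.04+o(1))a.
\]
By Markov's inequality, $uv$ survives with probability at least $0.7$. So in some outcome we can choose a graph $F'$ of exactly $\lceil52e'/a\rceil=o(a^2)$ surviving edges.

Next, greedily give each vertex of $X$ a star with $\lfloor0.84a\rfloor$ leaves in $B\setminus(X\cup Z\cup V(F'))$, keeping the stars disjoint. This is possible as only $o(a^2)$ vertices are ever excluded. Let $F_B$ be the union of $F'$ and these stars.

\emph{Edges between $A$ and $B$.} Join each $v\in V(F_B)\setminus(X\cup Z)$ to one neighbor $f(v)\in A$, so that:
\begin{itemize}
\item $f(v)\neq f(v')$ whenever $v$ and $v'$ have a common neighbor in $F_B$, and
\item $f(v)f(v')\notin I$ whenever $vv'\in F_B$.
\end{itemize}
This can be done greedily, since $v$ has at least $0.85a$ options and at most $0.84a$ are excluded.

Any two vertices of $A$ have at least $(0.6-o(1))a^2$ common neighbors in $B$. So we may assign to each pair in $A$ its own common neighbor in $B\setminus(V(F_B)\cup Z)$, and join it to both vertices of the pair. Finally, give each remaining vertex of $B\setminus(X\cup Z)$ one edge to $A$.

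There is no $C_4$ in the resulting graph. One with no vertex in $A$ would lie in $F_B$. One with a single vertex in $A$, or with exactly two adjacent ones, is ruled out by the choice of $f$. One with exactly two opposite vertices in $A$ would use a pair twice, and one with three or more would need adjacent edges of $I$. Counting edges,
\[
\ell\geq|B|-|X|-|Z|+\binom a2+\nu+\frac{52e'}a+\lfloor0.84a\rfloor|X|\geq|B|+\binom a2+\frac{e[A]+e[B]}a,
\]
where the last inequality is strict if $e[B]>0$. Therefore
\[
M(\ell)\leq e(G)\leq a|B|+e[A]+e[B]\leq a\biggl(\ell-\binom a2\biggr)\leq M(\ell).
\]

Equality holds throughout. So $a$ attains the maximum, $B$ is independent and complete to $A$, $e[A]=a\nu$, and $|B|=\ell-\binom a2-\nu$. Here $a\geq2\nu+1$, since otherwise $e[A]\leq\binom a2<a\nu$. By the Erd\H{o}s--Gallai bound for matchings~\cite{EG},
\[
a\nu=e[A]\leq\max\biggl\{\binom{2\nu+1}2,\binom\nu2+\nu(a-\nu)\biggr\}.
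\]
This forces either $\nu=0$, or else $a=2\nu+1$ and $G[A]=K_a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:c4}]
\textit{Lower bound.} Both graphs in the statement have $M(\ell)$ edges. Let $A$ be the part of size $a$ and let $B$ be the other part. In a $C_4$-free subgraph, let $d_v$ count the neighbors of $v$ in $A$. Then $\sum_v\binom{d_v}2\leq\binom a2$ and $d_v\leq1+\binom{d_v}2$. So the subgraph has
\[
\sum_{v\in B}d_v+\frac12\sum_{v\in A}d_v\leq|B|+\binom a2+\frac a2
\]
edges, and the last term can be dropped when $A$ is independent. After rounding down, the bound is $\ell$ in both cases.

\textit{Upper bound.} We use progressive induction~\cite{Sim}. Put $u(\ell)=\rk_{C_4}(\ell+1)-M(\ell)\geq0$, and let $G$ be an extremal host. If $\delta(G)\geq0.9\alpha$, then Lemma~\ref{lem:c4exact} identifies $G$, and $u(\ell)=0$.

Otherwise, delete a vertex $v$ of degree less than $0.9\alpha$. One edge at $v$ can be added to any $C_4$-free subgraph of $G-v$, so $\ex(G-v,C_4)\leq\ell-1$. Since $M(\ell)-M(\ell-1)\geq(1-o(1))\alpha$, we get $u(\ell)\leq u(\ell-1)-1$.

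Thus $u(\ell)\leq\max\{0,u(\ell-1)-1\}$ for large $\ell$, and $u$ is eventually zero. From then on, the second alternative cannot occur.
\end{proof}

\section{Conclusion and Further Directions}\label{sec:conclusion}

We have not determined the order of $R_\fh(k)$ for every finite family. Theorem~\ref{thm:random} shows that it is not given by the Tur\'an number of the decomposition family, and we do not know the true exponent for the graph constructed there. When $\fm$ contains a forest the order is known, but Remark~\ref{rem:2k3} shows that cliques need not give the right constant.

\begin{question}
If $\fh$ is finite and $\fm$ contains a forest, does $R_\fh(k)/\sqrt k$ converge? Which hosts are optimal?
\end{question}

Corollary~\ref{cor:fkp} uses a family of bipartite graphs, and the trick of taking a join is not available in that setting.

\begin{question}
Is there a single connected bipartite graph for which the conjecture of Foucaud, Krivelevich and Perarnau fails?
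\end{question}

Finally, the gap exhibited in Theorem~\ref{thm:multi} is only one edge, so an asymptotic form of the conjecture of Briggs and Cox may survive.

\begin{question}
If $\fh$ is a family of simple graphs containing no star and no matching, must $\rk^*_\fh(k)=(1+o(1))\rk_\fh(k)$?
\end{question}

\end{document}
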